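\documentclass[UKenglish]{lipics-v2021}
\title{Decomposing Permutation Automata in Quasi-Polynomial Time}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Regular languages}
\keywords{Permutation automata, decomposition, primality, Exponential Time Hypothesis}
\nolinenumbers
\hideLIPIcs

\newcommand{\A}{\mathcal{A}}
\newcommand{\Orb}{\mathcal{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\DFA}{\textsf{DFA}}
\newcommand{\DFAs}{\textsf{DFAs}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\NL}{\textsf{NL}}
\newcommand{\PTIME}{\textsf{PTIME}}
\newcommand{\PSPACE}{\textsf{PSPACE}}
\newcommand{\EXPSPACE}{\textsf{EXPSPACE}}
\newcommand{\LOGSPACE}{\textsf{LOGSPACE}}
\newcommand{\ETH}{\textsf{ETH}}
\newcommand{\Decomp}{\textsc{Decomp}}
\newcommand{\Cube}{\mathrm{Cube}}
\newcommand{\heading}[1]{\medskip\noindent{\sffamily\bfseries #1}\enskip}

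\begin{document}
\maketitle

\begin{abstract}
A deterministic finite automaton (\DFA) is composite when its language is an intersection of languages of \DFAs{} with fewer states. For permutation \DFAs, Jecker, Mazzocchi and Wolf showed that this property is in \NP, and that it can be tested in time $2^k$ times a polynomial, where $k$ is the number of rejecting states. We determine the complexity of the problem under the Exponential Time Hypothesis (\ETH). On inputs of size $m$, we give a deterministic algorithm running in time $k^{O(\log k)}\cdot m^{O(1)}$, and one running in space $O(\log k\cdot\log m)$. In particular, the problem can be solved in quasi-polynomial time and in space $O(\log^2 m)$. We then prove that, under \ETH, both bounds are optimal up to the hidden constants, already for minimal \DFAs{} with two letters and a metabelian transition group. Hence, under \ETH, the problem is neither in \PTIME{} nor \NP-hard. For commutative permutation \DFAs{} over arbitrary alphabets, we lower the known bound from \NL{} to \LOGSPACE.
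\end{abstract}

\section{Introduction}

A specification that is a conjunction of simple requirements can be verified, or implemented, one requirement at a time. When the specification is given as a single deterministic finite automaton (\DFA), such a structure may be present without being visible, and minimisation does not reveal it. Kupferman and Mosheiff~\cite{KM15} turned this observation into a decision problem. A \DFA{} $\A$ is \emph{composite} if $L(\A)$ is the intersection of the languages of finitely many \DFAs, each with fewer states than $\A$. It is \emph{prime} if no such family exists.

\begin{center}
\begin{minipage}{.6\linewidth}
\Decomp\\
Input: a \DFA{} $\A$.\\
Task: decide whether $\A$ is composite or prime.
\end{minipage}
\end{center}

\noindent
This paper is about \emph{permutation} \DFAs, in which every letter permutes the states. Throughout, $n$ is the number of states, $k$ is the number of rejecting states, and $m=n|\Sigma|$ is the size of the transition table.

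\heading{Example}
Take two counters modulo $\ell\geq 3$, both initially zero. The letter $a$ increments the first counter, the letter $b$ exchanges the two, and a word is rejected if the first counter ends at zero. The minimal \DFA{} for this language is a permutation \DFA{} with $\ell^2$ states. Now follow only one counter, remembering its value and its current position, and reject if it ends in first position with value zero. This takes $2\ell$ states, and the two \DFAs{} obtained in this way form a decomposition. Their states can be viewed as the rows and columns of the $\ell\times\ell$ grid of counter values. Rows and columns overlap, so these factors are not obtained by merging states. A decision procedure has to look for overlapping families of this kind, and the difficulty is that there are exponentially many sets of states to try.

\heading{Related work}
Kupferman and Mosheiff~\cite{KM15} placed \Decomp{} in \EXPSPACE. They obtained a \PSPACE{} bound for permutation \DFAs, and a \PTIME{} bound for the subclass of \emph{normal} permutation \DFAs. The work closest to ours is that of Jecker, Mazzocchi and Wolf~\cite{JMW21}. They characterised composite permutation \DFAs{} through orbits of sets of rejecting states, and deduced membership in \NP{} and a running time of $2^k\cdot m^{O(1)}$. In the commutative case they reached \NL, and \LOGSPACE{} for a fixed alphabet. Efficient algorithms also exist for unary \DFAs~\cite{JKM20}, finite languages~\cite{Spe23} and ideals~\cite{BHJ26}.

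The unrestricted problem has moved quickly in 2026. Spenner proved that primality is \NP-hard~\cite{Spe26a} and that exponentially many factors may be needed~\cite{Spe26b}. A preprint of Ruszil~\cite{Rus26} gives \PSPACE-hardness, and one of Delb, Orlikowski, Sinclair-Banks, Spenner and W\k{e}grzycki~\cite{DOSSW26} gives \EXPSPACE-completeness. The reductions of~\cite{Spe26a,DOSSW26} rely on sink states, so they do not apply to permutation \DFAs. For this class, to our knowledge, the bounds of~\cite{JMW21} had not been improved, and neither a polynomial algorithm nor \NP-hardness had been ruled out.

\begin{figure}[t]
\centering
\begin{tabular}{|r||c|c|}
\hline
Permutation \DFAs & Previously & This paper\\\hline\hline
All: time & $2^k\cdot m^{O(1)}$, and \NP~\cite{JMW21} & $k^{O(\log k)}\cdot m^{O(1)}$\\\hline
All: space & polynomial~\cite{KM15} & $O(\log k\cdot\log m)$\\\hline
All: lower bound under \ETH & & no time $n^{o(\log n)}$\\\hline
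Normal & \PTIME~\cite{KM15} & \LOGSPACE\\\hline
Commutative & \NL~\cite{JMW21} & \LOGSPACE\\\hline
\end{tabular}
\caption{Bounds for \Decomp{} on permutation \DFAs.}\label{fig:table}
\end{figure}

\heading{Contribution}
We give upper and lower bounds that match under the Exponential Time Hypothesis (\ETH). Figure~\ref{fig:table} compares them with earlier results.

\heading{Section~\ref{sec:upper}:}
We solve \Decomp{} for permutation \DFAs{} in time $k^{O(\log k)}\cdot m^{O(1)}$, and also in space $O(\log k\cdot\log m)$ (Theorem~\ref{thm:upper}). The main point is that every set of states that matters can be described by $O(\log k)$ entries of one list of polynomial size. We use three known tools: the orbit criterion of~\cite{JMW21}, the doubling argument of Erd\H{o}s and R\'enyi~\cite{ER65} (see also~\cite{BS84}), and the pseudorandom walks that came out of Reingold's theorem~\cite{Rei08,RTV06,RV05}. Trying all logarithmically long tuples of generators is familiar from group isomorphism~\cite{Mil78}. There the group is listed in the input, whereas here it can have exponential size.

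\heading{Section~\ref{sec:commutative}:}
The same lists put the commutative and normal cases in \LOGSPACE, with no restriction on the alphabet (Theorem~\ref{thm:normal}).

\heading{Section~\ref{sec:lower}:}
We reduce 3-SAT with $v$ variables to \Decomp{} for binary permutation \DFAs{} with $2^{O(\sqrt v)}$ states (Theorem~\ref{thm:lower}). Under \ETH, our time and space bounds are therefore optimal, and the problem is \NP-intermediate (Corollary~\ref{cor:eth}).

\section{Definitions}

Logarithms are in base $2$. Random choices from a finite set or list are uniform unless stated otherwise. \ETH~\cite{IP01} asserts that, for some $\eta>0$, no deterministic algorithm solves 3-SAT on $v$ variables in time $O(2^{\eta v})$.

\heading{Permutation \DFAs}
Let $\A=\langle\Sigma,Q,q_I,\delta,F\rangle$ be a permutation \DFA. We write $qw$ for $\delta(q,w)$, and $R=Q\setminus F$ for the set of rejecting states. As in~\cite{JMW21}, we assume that $\A$ is \emph{trim}, that is, all its states are reachable from $q_I$. We also assume $n\geq2$.

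The permutations of $Q$ induced by words form the \emph{transition group} $G$, which is transitive on $Q$. We use a word to denote the permutation it induces. The group acts on the right on states, on sets of states, and componentwise on pairs of these. For $q\in Q$ and $U\subseteq Q$ we put
\[
G_q=\{g\in G\mid qg=q\},\qquad G_U=\{g\in G\mid Ug=U\},\qquad \Orb_U=\{Ug\mid g\in G\}.
\]
The collection $\Orb_U$ is the \emph{orbit} of $U$. We have $[G:G_q]=n$ and $[G:G_U]=|\Orb_U|$. The \DFA{} is \emph{commutative} if $G$ is abelian, and \emph{normal} if all the $G_q$ are trivial. A group is \emph{metabelian} if it has an abelian normal subgroup with abelian quotient.

\heading{Covers}
A set $U$ \emph{covers} a rejecting state $q$ if $q\in U\subseteq R$ and $|\Orb_U|<n$. We rely on the following criterion.

\begin{proposition}[{\cite[Corollary 6 and Lemma 7]{JMW21}}]\label{prop:criterion}
A trim permutation \DFA{} with at least two states is composite if and only if each of its rejecting states is covered by some set.
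\end{proposition}

\noindent
In~\cite{JMW21} this is phrased with \emph{orbit-\DFAs}, whose state space is $\Orb_U$ and whose initial state is a member of $\Orb_U$ containing $q_I$. Such a member exists by transitivity, so the two formulations agree. A singleton has an orbit of size $n$. Thus $\A$ is composite for $k=0$ and prime for $k=1$, and we assume $k\geq2$ in our algorithms.

\section{Fast Algorithms for Permutation \DFAs}\label{sec:upper}

This section establishes our upper bounds.

\begin{theorem}\label{thm:upper}
For permutation \DFAs{} of size $m$ with $k\geq 2$ rejecting states, \Decomp{} can be solved deterministically
\begin{enumerate}
\item in space $O(\log k\cdot\log m)$;
\item in time $k^{O(\log k)}\cdot m^{O(1)}$.
\end{enumerate}
\end{theorem}

\noindent
In particular, polynomial time suffices whenever $k\leq 2^{O(\sqrt{\log m})}$. The algorithm of~\cite{JMW21} guarantees this for $k=O(\log m)$. The proof has three steps:
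\begin{itemize}
\item It is enough to look for covers $U$ on which $G_U$ acts transitively (Lemma~\ref{lem:homogeneous}).
\item If a set $S\subseteq G$ \emph{mixes} $U$, in a sense defined below, then $U$ can be rebuilt from $O(\log k)$ elements of $S$ (Lemma~\ref{lem:cube}).
\item Without knowing $U$, we can construct such a set $S$ in logarithmic space (Lemma~\ref{lem:mix-space}), and one of size $k^{O(1)}$ in polynomial time (Lemma~\ref{lem:mix-time}).
\end{itemize}

\subsection{Short descriptions of covers}

Call a non-empty set $U\subseteq Q$ \emph{homogeneous} if $G_U$ is transitive on $U$.

\begin{lemma}\label{lem:homogeneous}
For a rejecting state $q$, the following are equivalent:
\begin{enumerate}
\item some set covers $q$;
\item some subgroup $H\leq G$ satisfies $|H|>|G_q|$ and $qH\subseteq R$;
\item some homogeneous set covers $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $U$ covers $q$, then $H=G_U$ has index less than $n=[G:G_q]$, and $qH\subseteq U\subseteq R$. So 1 implies 2. Given $H$ as in 2, let $U=qH$. Since $G_U$ contains $H$, it is transitive on $U$ and has index less than $n$. So 2 implies 3, and 3 clearly implies 1.
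\end{proof}

The \emph{cube} spanned at a state $q$ by $h_1,\dots,h_t\in G$ is the set
\[
\Cube(q;h_1,\dots,h_t)=\{q\,h_1^{\epsilon_1}\cdots h_t^{\epsilon_t}\mid \epsilon_1,\dots,\epsilon_t\in\{0,1\}\}.
\]
We say that $S\subseteq G$ \emph{mixes} a non-empty set $U$ if there is a probability distribution on $S\cap G_U$ under which
\[
\Pr_h[\,ph=p'\,]\geq\frac1{2|U|}\qquad\text{for all }p,p'\in U.
\]
The distribution appears only in the analysis. Our algorithms never compute it.

\heading{Example}
In the two-counter \DFA, the rejecting states form a homogeneous set $U$, whose orbit consists of the $2\ell$ rows and columns. The word $h=bab$ increments the second counter. The powers of $h$ mix $U$, and $U$ is the cube spanned at any of its states by $h,h^2,h^4,\dots$, using $\lceil\log\ell\rceil$ terms.

\begin{lemma}\label{lem:cube}
Suppose that $S$ mixes $U$. For every $q\in U$ and every integer $t\geq4\log|U|$, there are $h_1,\dots,h_t\in S$ with $U=\Cube(q;h_1,\dots,h_t)$.
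\end{lemma}

\begin{proof}
Let $u=|U|$ and $U_0=\{q\}$. We choose $h_1,h_2,\dots$ in $S\cap G_U$ and set $U_{i+1}=U_i\cup U_ih_{i+1}$. Then $U_i=\Cube(q;h_1,\dots,h_i)\subseteq U$. Once $U_i=U$, the remaining choices are arbitrary.

Suppose $U_i\neq U$. For $h$ drawn from the mixing distribution,
\[
\mathbb{E}\,|U_ih\setminus U_i|=\sum_{p\in U_i}\ \sum_{p'\in U\setminus U_i}\Pr[ph=p']\ \geq\ \frac{|U_i|\cdot|U\setminus U_i|}{2u}.
\]
Choose $h_{i+1}$ achieving at least this value. With $\theta=|U_i|/u$, we get
\[
|U_{i+1}|\geq\frac{3-\theta}{2}\,|U_i|\qquad\text{and}\qquad|U\setminus U_{i+1}|\leq\frac{2-\theta}{2}\,|U\setminus U_i|.
\]
Hence either $U_{i+1}=U$, or the ratio $\rho_i=|U_i|/|U\setminus U_i|$ is multiplied by at least $\frac{3-\theta}{2-\theta}\geq\frac32$. If $U_t\neq U$, then $u>\rho_t\geq(3/2)^t\rho_0>(3/2)^t/u$. This is impossible, since $(3/2)^4>4$ gives $(3/2)^t\geq u^2$.
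\end{proof}

To obtain mixing sets, we use lists of words that imitate a random group element in all small orbits at once. Let $\Gamma$ be a non-empty alphabet. An \emph{action} of $\Gamma$ assigns to each letter a permutation of some finite set. A list $W$ of words over $\Gamma$, possibly with repetitions, is \emph{$N$-balanced} if for every action of $\Gamma$, every orbit $X$ of this action with $|X|\leq N$, and all $x,y\in X$,
\[
\frac{2}{3|X|}\ \leq\ \Pr_{w\in W}[\,xw=y\,]\ \leq\ \frac{4}{3|X|}.
\]

\begin{lemma}[after~\cite{RTV06,RV05}]\label{lem:balanced}
Given $\Gamma$ and $N\geq2$, one can output an $N$-balanced list $W(\Gamma,N)$ in space $O(\log(N|\Gamma|))$. The number of words and their lengths are $(N|\Gamma|)^{O(1)}$.
\end{lemma}

\noindent
This is a form of the pseudorandom walk generator for consistently labelled graphs of Reingold, Trevisan and Vadhan~\cite{RTV06}, and we claim no novelty for it. Appendix~\ref{app:balanced} proves the exact statement we need by the derandomised squaring of Rozenman and Vadhan~\cite{RV05}.

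\subsection{Proof of Theorem~\ref{thm:upper}: the space bound}

A cover has a short orbit, so a balanced list must contain many words that stabilise it.

\begin{lemma}\label{lem:mix-space}
The permutations induced by $W=W(\Sigma,n^2)$ mix every homogeneous set $U$ with $|\Orb_U|<n$.
\end{lemma}

\begin{proof}
Let $u=|U|$ and $c=|\Orb_U|$. As $U$ is homogeneous, the set $\{(p,U')\mid p\in U'\in\Orb_U\}$ is a single orbit of $G$. Its size is $cu\leq n^2$. Applying balancedness to this orbit and to $\Orb_U$ gives, for all $p,p'\in U$,
\[
\Pr_{w\in W}[\,pw=p'\text{ and }Uw=U\,]\geq\frac{2}{3cu}
\qquad\text{and}\qquad
\Pr_{w\in W}[\,Uw=U\,]\leq\frac4{3c}.
\]
So, conditioned on $Uw=U$, the event $pw=p'$ has probability at least $1/(2u)$.
\end{proof}

\begin{proof}[Proof of Item 1]
Let $W=W(\Sigma,n^2)$ and $t=\lceil4\log k\rceil$. By Lemmas~\ref{lem:homogeneous}, \ref{lem:cube} and~\ref{lem:mix-space}, a rejecting state $q$ is covered if and only if it is covered by $\Cube(q;w_1,\dots,w_t)$ for some $w_1,\dots,w_t\in W$. For each $q\in R$ we try all these tuples, and we conclude by Proposition~\ref{prop:criterion}. A tuple is stored as $t$ positions in $W$, which takes $O(\log k\cdot\log m)$ bits. The letters of the words are recomputed on demand.

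It remains to test in additional space $O(\log m)$ whether the current cube $U$ covers $q$. We decide membership in $U$ by running through the vectors in $\{0,1\}^t$ and simulating $\A$. With loops over the states, we can then test $U\subseteq R$, as well as equalities $Uw=Uw'$ and $Uw\sigma=Uw'$ for $w,w'\in W$ and $\sigma\in\Sigma$. This allows us to check that the collection $\{Uw\mid w\in W\}$
\begin{itemize}
\item is closed under every letter, and
\item has fewer than $n$ distinct members (count the positions of $W$ at which a new set appears).
\end{itemize}
If both checks succeed, the collection is a non-empty $G$-invariant part of $\Orb_U$. It therefore equals $\Orb_U$, and $|\Orb_U|<n$. Conversely, if $|\Orb_U|<n$, then the collection equals $\Orb_U$ because $W$ is balanced, and both checks succeed.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}: the time bound}

The list used above has size polynomial in $m$. To make its size depend on $k$ alone, we work inside the stabiliser of $q$, which can move a cover of $q$ only within a set of at most $k^3$ states. We need two standard facts about a permutation group given by generators. Membership can be tested in polynomial time, and generators of a point stabiliser can be computed in polynomial time~\cite{FHL80,Ser03}.

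\begin{lemma}\label{lem:mix-time}
Given $\A$ and $q\in R$, one can compute in polynomial time a set $S\subseteq G$ of size $k^{O(1)}$ that mixes every homogeneous set covering $q$.
\end{lemma}

\begin{proof}
Let $K=G_q$, and let $Y$ be the union of those $K$-orbits on $Q$ that meet $R$ and have size at most $k^2$. Then $Y$ is $K$-invariant and $|Y|\leq k^3$.

\heading{Construction}
Compute generators of $K$, and from them $Y$. Starting with $\Gamma=\{1\}$, scan these generators. Add a generator to $\Gamma$ only if its restriction to $Y$ is outside the group generated by the restrictions of the current members of $\Gamma$. Each addition at least doubles that group, so $|\Gamma|\leq1+\log(|Y|!)\leq1+k^6$. At the end, $\Gamma\subseteq K$ generates the same group of permutations of $Y$ as $K$ does.

For each $p\in R$, find $\tau_p\in G$ with $q\tau_p=p$ by a graph search. View $\Gamma$ as an alphabet, let $W=W(\Gamma,k^2)$, and put
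\[
S=\{w\tau_p\mid w\in W,\ p\in R\}.
\]
This set has size $k^{O(1)}$ and is computed in polynomial time.

\heading{The relevant orbits are small}
Let $U$ be a homogeneous set covering $q$, and let $u=|U|\leq k$. The $K$-orbit of $U$ has $r=[K:K\cap G_U]$ members. Homogeneity gives $[G_U:K\cap G_U]=u$. Computing $[G:K\cap G_U]$ in two ways, we find $nr=|\Orb_U|\,u$, and so $r<u$.

For $p\in U$, let $X_p$ be the $K$-orbit of the pair $(p,U)$. Each pair in $X_p$ consists of one of the $r$ images of $U$ and an element of that image. Thus $|X_p|\leq ru\leq k^2$. In particular $|pK|\leq k^2$, which shows that $U\subseteq Y$. It follows that $X_p$ is also an orbit of the action of $\Gamma$.

\heading{Mixing}
Draw $p_0\in U$, $w\in W$ and $\kappa\in K$ independently. Set $g=w\tau_{p_0}\in S$ and $g^*=\kappa\tau_{p_0}$. The element $g^*$ is uniform on $\{h\in G\mid qh\in U\}$, a set that contains $G_U$. Hence $\pi=\Pr[g^*\in G_U]$ is positive, and conditioned on this event $g^*$ is uniform on $G_U$. By homogeneity, for all $p,p'\in U$,
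\[
\Pr[\,(p,U)g^*=(p',U)\,]=\pi/u.
\]
We compare $g$ with $g^*$. Fix $p_0$ and let $z=(p',U)\tau_{p_0}^{-1}$. The events to compare become $(p,U)w=z$ and $(p,U)\kappa=z$. If $z\notin X_p$, both are impossible. If $z\in X_p$, the second has probability $1/|X_p|$, and by balancedness the first has between $2/3$ and $4/3$ times that probability. Averaging over $p_0$ gives
\[
\frac{2\pi}{3u}\ \leq\ \Pr[\,(p,U)g=(p',U)\,]\ \leq\ \frac{4\pi}{3u}.
\]
Summing over $p'\in U$ yields $0<\Pr[g\in G_U]\leq4\pi/3$. Conditioned on $g\in G_U$, the event $pg=p'$ therefore has probability at least $1/(2u)$.
\end{proof}

\begin{proof}[Proof of Item 2]
Let $t=\lceil4\log k\rceil$. For each $q\in R$, compute the set $S$ of Lemma~\ref{lem:mix-time} and enumerate the $|S|^t=k^{O(\log k)}$ cubes spanned at $q$ by $t$ of its elements. By Lemmas~\ref{lem:homogeneous} and~\ref{lem:cube}, if $q$ is covered at all, then one of these cubes covers it. Each cube $U$ is built and tested in polynomial time: check that $U\subseteq R$, then explore $\Orb_U$, stopping as soon as $n$ sets have been found. Proposition~\ref{prop:criterion} gives the answer.
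\end{proof}

\begin{remark}
Some papers, including~\cite{KM15,DOSSW26}, require the factors to be smaller than the \emph{minimal} \DFA{} of $L(\A)$. Theorem~\ref{thm:upper} also holds under this convention. Two states are equivalent exactly when no word of $W(\Sigma,n^2)$ separates them, as one sees by considering the orbit of the pair. So $\A$ can first be minimised in logarithmic space, and the result is a permutation \DFA{} with at most $k$ rejecting states.
\end{remark}

\section{Commutative and Normal Permutation \DFAs}\label{sec:commutative}

For commutative permutation \DFAs, the \NL{} algorithm of~\cite{JMW21} guesses, for each rejecting state, a word that moves it along a cycle of rejecting states. A balanced list removes the need to guess.

\begin{theorem}\label{thm:normal}
\Decomp{} is in \LOGSPACE{} for normal permutation \DFAs, and in particular for commutative ones, even when the alphabet is part of the input.
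\end{theorem}

\begin{proof}
A trim commutative permutation \DFA{} is normal: if $qg=q$, then $(qh)g=qgh=qh$ for all $h\in G$, so $g=1$.

Let $\A$ be normal. By Lemma~\ref{lem:homogeneous}, a state $q\in R$ is covered if and only if $qH\subseteq R$ for some non-trivial subgroup $H$, and we may take $H$ cyclic. Since $G_q$ is trivial, each $g\in G$ is determined by $qg$. Hence each $g$ is induced by a word of $W(\Sigma,n)$. It thus suffices to look for $w\in W(\Sigma,n)$ such that $qw\neq q$ and the states $qw,qw^2,\dots,qw^n$ are all rejecting. Doing so for every $q\in R$ takes logarithmic space.
\end{proof}

\section{A Matching Lower Bound}\label{sec:lower}

We now show that quasi-polynomial time is needed under \ETH, even for groups that are close to abelian. The problem \textsc{Log-Clique}~\cite{PY96} asks whether a graph with $N$ vertices has a clique of size $\lceil\log N\rceil$.

\begin{theorem}\label{thm:lower}
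Consider \Decomp{} restricted to minimal permutation \DFAs{} over $\{a,b\}$ with a metabelian transition group.
\begin{enumerate}
\item 3-SAT on $v$ variables reduces to it in time $2^{O(\sqrt v)}$.
\item \textsc{Log-Clique} reduces to it in polynomial time.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:eth}
Assume \ETH. There is $\eta>0$ such that \Decomp{} for binary permutation \DFAs{} cannot be solved in time $O(n^{\eta\log n})$, nor in time $k^{\eta\log k}\cdot n^{O(1)}$, nor in space $\eta\log^2n$. Moreover, \Decomp{} for permutation \DFAs{} is neither in \PTIME{} nor \NP-hard.
\end{corollary}

\begin{proof}
The \DFAs{} produced by Item 1 satisfy $\log^2 n\leq Cv$ for an absolute constant $C$. An algorithm with running time $2^{\eta\log^2n}\cdot n^{O(1)}$ would thus solve 3-SAT in time $2^{C\eta v+O(\sqrt v)}$, contradicting \ETH{} for small $\eta$. This gives both time bounds, as $k\leq n$. It also gives the space bound: with the work space measured in bits, a decider using space $\sigma\geq\log n$ runs in time $2^{O(\sigma)}$. Finally, if the problem were \NP-hard, Theorem~\ref{thm:upper} would solve 3-SAT in time $2^{O(\log^2v)}$.
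\end{proof}

Both reductions pass through one intermediate problem. A \emph{ternary system of order $d$} gives, for each $(i,j,l)\in\{1,\dots,d\}^3$, the table of a relation $C_{ijl}\subseteq(\FF_2^d)^3$. A \emph{solution} is a tuple $z_1,\dots,z_d\in\FF_2^d$ with $(z_i,z_j,z_l)\in C_{ijl}$ for all $i,j,l$. We proceed as follows:
\begin{itemize}
\item We encode the solutions as large linear subspaces contained in a set $T$ (Lemma~\ref{lem:subspace}).
\item We build a \DFA{} whose point stabilisers are large enough that only such subspaces can give rise to a cover of the initial state (Lemmas~\ref{lem:group} and~\ref{lem:correct}).
\end{itemize}
We borrow one device from the hardness proof for bounded decompositions in~\cite{JMW21}: taking two almost identical copies of the state space disposes of all the rejecting states that play no role in the encoding.

\subsection{From ternary systems to subspaces}

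Fix a ternary system of order $d\geq1$. By Bertrand's postulate there is a prime $s$ with $3d\leq s\leq6d$. Let $\FF$ be the field with $2^s$ elements, and let $V=\FF\times\FF$. Using any $\FF_2$-basis, write each $x\in\FF$ in four blocks $(x_1,x_2,x_3,x_4)$, of lengths $d,d,d$ and $s-3d$. Let $e_1,\dots,e_d$ be the unit vectors of $\FF_2^d$. Define $T\subseteq V$ as the set of pairs $(x,y)$ satisfying:
\begin{description}
\item[(T1)] for each $c\in\{1,2,3,4\}$, if $x_c=0$ then $y_c=0$;
\item[(T2)] if $x_1=x_2=x_3$ then $y_1=y_2=y_3$;
\item[(T3)] if $(x_1,x_2,x_3)=(e_i,e_j,e_l)$ then $(y_1,y_2,y_3)\in C_{ijl}$.
\end{description}
Note that $(0,0)\in T$. From now on, \emph{subspace} and \emph{linear} refer to $\FF_2$.

\begin{lemma}\label{lem:subspace}
The system has a solution if and only if $T$ contains a subspace of $V$ with at least $2^s$ elements.
\end{lemma}

\begin{proof}
Given a solution, let $Z$ be the linear map with $Z(e_i)=z_i$. The graph of the map $x\mapsto(Z(x_1),Z(x_2),Z(x_3),0)$ is a subspace of size $2^s$, and its elements satisfy (T1)--(T3).

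Conversely, let $B\subseteq T$ be a subspace with $|B|\geq2^s$. By (T1), $(0,y)\in B$ forces $y=0$. So the first projection $B\to\FF$ is injective, hence bijective, and $B$ is the graph of a linear map $M\colon\FF\to\FF$. Again by (T1), $M$ sends a vector supported in one block to a vector supported in the same block. Thus
\[
M(x_1,x_2,x_3,0)=(Z_1(x_1),Z_2(x_2),Z_3(x_3),0)
\]
for linear maps $Z_1,Z_2,Z_3$. These maps are equal by (T2). By (T3), the vectors $z_i=Z_1(e_i)$ form a solution.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

\heading{The automaton}
Let $\alpha$ generate the multiplicative group $\FF^*$. The \DFA{} $\A$ has state set $Q=V\times\FF_2$ and initial state $o=(0,0,0)$. Its transitions and rejecting states are
\begin{gather*}
(x,y,\beta)\,a=(\alpha x,\ \alpha^{-1}y,\ \beta+1),\qquad (x,y,\beta)\,b=(x+1,\ y+1,\ \beta),\\
R=(T\times\FF_2)\setminus\{(0,0,1)\}.
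\end{gather*}
It is a permutation \DFA{} with $n=2^{2s+1}$ states. The field, the element $\alpha$ and the set $T$ can all be found by exhaustive search, so $\A$ is constructed in time $2^{O(d)}$.

For $\lambda\in\FF^*$, $\mathbf v\in V$ and $\gamma\in\FF_2$, define the permutation
\[
g_{\lambda,\mathbf v,\gamma}\colon\ \big((x,y),\beta\big)\longmapsto\big((\lambda x,\lambda^{-1}y)+\mathbf v,\ \beta+\gamma\big).
\]
We call $g_{1,\mathbf v,0}$ the \emph{translation} by $\mathbf v$, and $g_{1,0,1}$ the \emph{flip}.

\begin{lemma}\label{lem:group}
The transition group $G$ of $\A$ consists of all the maps $g_{\lambda,\mathbf v,\gamma}$. It is metabelian, $|G_o|=2^s-1$, and $\A$ is minimal.
\end{lemma}

\begin{proof}
These maps form a group containing $a$ and $b$. We show that $a$ and $b$ generate it. As $2^s-1$ is odd, $a^{2^s-1}$ is the flip, and $a^{2^s}=g_{\alpha,0,0}$. Conjugating $b$ by powers of $g_{\alpha,0,0}$ gives the translations by $(\alpha^i,\alpha^{-i})$. Their products are the translations by $(f(\alpha),f(\alpha^{-1}))$, for $f\in\FF_2[X]$.

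Both $\alpha$ and $\alpha^{-1}$ generate the field $\FF$, and their minimal polynomials differ. Otherwise $\alpha^{-1}=\alpha^{2^j}$ for some $0\leq j<s$, so $2^s-1$ would divide $2^j+1$, whereas $2^j+1<2^s-1$ because $s\geq3$. By the Chinese remainder theorem, $(f(\alpha),f(\alpha^{-1}))$ takes every value in $V$. This proves the description of $G$.

Consequently $G$ is transitive, and $G_o=\{g_{\lambda,0,0}\mid\lambda\in\FF^*\}$. The maps with $\lambda=1$ form an abelian normal subgroup with quotient $\FF^*$, so $G$ is metabelian.

For minimality, observe that $o$ is the only rejecting state that the flip sends to an accepting state. Given states $p\neq p'$, choose a word $w$ with $pw=o$. Then $p'w\neq o$, so one of $w$ and $wa^{2^s-1}$ separates $p$ from $p'$.
\end{proof}

\begin{lemma}\label{lem:correct}
The \DFA{} $\A$ is composite if and only if $T$ contains a subspace of $V$ with at least $2^s$ elements.
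\end{lemma}

\begin{proof}
Every rejecting state other than $o$ lies in a set $\{\mathbf v\}\times\FF_2\subseteq R$, and the orbit of this set has size $n/2$. So, by Proposition~\ref{prop:criterion}, $\A$ is composite exactly when $o$ is covered. By Lemmas~\ref{lem:homogeneous} and~\ref{lem:group}, this means that some subgroup $H\leq G$ satisfies
\begin{equation}\label{eq:H}
|H|\geq2^s\qquad\text{and}\qquad oH\subseteq R.
\end{equation}
If $B\subseteq T$ is a subspace with $|B|\geq2^s$, then the translations by elements of $B$ form such a subgroup, since $B\times\{0\}\subseteq R$.

Conversely, let $H$ satisfy~\eqref{eq:H}. Forgetting the last coordinate defines an action of $G$ on $V$, whose kernel consists of the identity and the flip. The flip is not in $H$, as it sends $o$ to an accepting state. Hence $H$ induces a group $\bar H$ of permutations of $V$ with $|\bar H|=|H|\geq2^s$, and the $\bar H$-orbit of the zero vector lies in $T$.

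Let $B$ be the set of $\mathbf v\in V$ such that translation by $\mathbf v$ belongs to $\bar H$. Then $B$ is a subspace contained in $T$. Let $\Lambda\leq\FF^*$ be the image of the homomorphism that sends an element of $\bar H$ to its multiplier $\lambda$. Its kernel is the group of translations by $B$, so
\[
|B|\cdot|\Lambda|=|\bar H|\geq2^s.
\]
If $\Lambda$ is trivial, then $|B|\geq2^s$ and we are done. Otherwise, pick $\lambda\in\Lambda\setminus\{1\}$. Since $|\Lambda|<2^s$, we have $B\neq\{0\}$, so one of the two projections of $B$ to $\FF$ is a non-zero subspace $P$. Conjugation in $\bar H$ shows that $B$ is invariant under $(x,y)\mapsto(\lambda x,\lambda^{-1}y)$. Thus $P$ is closed under multiplication by $\lambda$ or by $\lambda^{-1}$. As $s$ is prime, the only proper subfield of $\FF$ is $\FF_2$, whence $\FF_2[\lambda]=\FF_2[\lambda^{-1}]=\FF$. So $P$ is closed under multiplication by all of $\FF$, which forces $P=\FF$ and $|B|\geq2^s$.
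\end{proof}

By Lemmas~\ref{lem:subspace}, \ref{lem:group} and~\ref{lem:correct}, a ternary system of order $d$ is turned in time $2^{O(d)}$ into a \DFA{} of the required kind, which is composite exactly when the system has a solution. It remains to produce the systems.

\begin{proof}[Proof of Item 1]
We use the standard grouping of variables (see for instance~\cite{CHKX06}). We may assume that the formula has $O(v^3)$ clauses, each an ordered triple of not necessarily distinct literals. Let $d=\lceil\sqrt v\rceil$, and split the variables into $d$ groups of size at most $d$. A vector of $\FF_2^d$ can then be read as an assignment to any one group.

Attach each clause to the triple $(i,j,l)$ of the groups of its three literals. Put $(y_1,y_2,y_3)$ in $C_{ijl}$ if every clause attached to $(i,j,l)$ is true when its $c$-th literal is evaluated under $y_c$, for $c=1,2,3$. The system is built in time $2^{O(d)}$, and it has a solution exactly when the formula is satisfiable.
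\end{proof}

\begin{proof}[Proof of Item 2]
For a simple graph with $N\geq2$ vertices, let $d=\lceil\log N\rceil$ and name the vertices by distinct vectors of $\FF_2^d$. Put $(y_1,y_2,y_3)$ in $C_{ijl}$ if $y_1$ is a vertex and, in case $i\neq j$, also $y_2$ is a vertex adjacent to $y_1$. The solutions are the ordered cliques of size $d$, and $2^{O(d)}=N^{O(1)}$.
\end{proof}

\section{Discussion}

Under \ETH, the time needed to decide \Decomp{} for permutation \DFAs{} is $m^{\Theta(\log m)}$, and the space needed is $\Theta(\log^2m)$. Two directions remain open.

\heading{Locating the hardness}
The problem is in \LOGSPACE{} for abelian transition groups, and as hard as in general, up to the constant in the exponent, for metabelian ones. The groups of Section~\ref{sec:lower} are not nilpotent, and we do not know whether nilpotent groups allow a polynomial algorithm. We also do not know whether the second reduction of Theorem~\ref{thm:lower} has a converse: would a polynomial algorithm for \textsc{Log-Clique} give one for \Decomp{} on permutation \DFAs?

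\heading{Bounding the number of factors}
Our algorithms treat the rejecting states independently. This is no longer possible when the input limits the number of factors. That variant is \NP-hard already in the commutative case, and it lies in \PSPACE~\cite{JMW21}. Section~\ref{sec:upper} lists all homogeneous covers in quasi-polynomial time, but gives no way of selecting few factors that together reject every word outside the language. The exact complexity of this variant for permutation \DFAs{} is not settled here.

\appendix

\section{Proof of Lemma~\ref{lem:balanced}}\label{app:balanced}

The argument is that of Rozenman and Vadhan~\cite{RV05}, written for lists of words.

\heading{Expanders}
We use the Margulis graphs, as analysed by Gabber and Galil~\cite{GG81}; see~\cite[Theorem~8.2]{HLW06}. For every $M$ there is an $8$-regular undirected multigraph on $(\mathbb{Z}/M\mathbb{Z})^2$, with neighbours given by eight fixed affine maps, whose normalised adjacency matrix has norm at most $5\sqrt2/8<1$ on vectors of sum zero. Fix an even constant $c$ with $(5\sqrt2/8)^c\leq1/16$.

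Let $W=(w_i)$ be a list of $D$ words, where $D$ is a power of $4$. Identify its positions with the vertices of the graph for $M=\sqrt D$. For an integer $e\geq1$, the \emph{$e$-square} of $W$ is the list with one entry $w_iw_j$ for each walk of length $ce$ in this graph, where $i$ and $j$ are the first and last vertices of the walk. It has $D\cdot8^{ce}$ entries, again a power of $4$. For a random walk, both $i$ and $j$ are uniform, and the transition matrix from $i$ to $j$ has norm at most $\mu=16^{-e}$ on vectors of sum zero.

\heading{Effect of one squaring}
Fix an action of $\Gamma$ and an orbit $X$ with $2\leq|X|\leq N$; orbits of size one need no argument. Let $P_w$ be the permutation matrix of the word $w$ on $X$, acting on row vectors. Let $P_W$ be the average of the $P_w$ over $W$, and let $\lambda(W)\leq1$ be its operator norm on vectors of sum zero. We claim that the $e$-square $W'$ of $W$ satisfies
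\begin{equation}\label{eq:square}
\lambda(W')\leq\mu+(1-\mu)\,\lambda(W)^2.
\end{equation}
Let $f,g\in\mathbb{R}^X$ be unit vectors of sum zero, and put $f_i=fP_{w_i}$ and $g_j=gP_{w_j}^{\mathsf T}$. These are unit vectors. Their averages $\bar f=fP_W$ and $\bar g=gP_W^{\mathsf T}$ have norms $\phi,\psi\leq\lambda(W)$. Taking expectations over the walk,
\[
\langle fP_{W'},g\rangle=\mathbb{E}\langle f_i,g_j\rangle=\langle\bar f,\bar g\rangle+\mathbb{E}\langle f_i-\bar f,\ g_j-\bar g\rangle.
\]
Apply the expansion bound in each coordinate of $X$, and then the Cauchy--Schwarz inequality. The last term is at most $\mu\sqrt{1-\phi^2}\sqrt{1-\psi^2}\leq\mu(1-\phi\psi)$. The total is thus at most $\mu+(1-\mu)\phi\psi$, which proves~\eqref{eq:square}.

\heading{The initial list}
Let $D_0$ be the least power of $4$ exceeding $|\Gamma|$. Let $W_0=(w_i)$ contain every letter once, padded with empty words to $D_0$ entries. For a unit vector $f$ of sum zero,
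\[
\|fP_{W_0}\|^2=1-\frac1{2D_0^2}\sum_{i,j}\|fP_{w_i}-fP_{w_j}\|^2.
\]
Some coordinate of $f$ has absolute value at least $1/N$, and another has the opposite sign. The two corresponding points of $X$ are joined by a word of length less than $N$. Hence $|f(x)-f(x\sigma)|\geq N^{-2}$ for some $x\in X$ and $\sigma\in\Gamma$, and so $\|f-fP_\sigma\|^2\geq N^{-4}$. Both $\sigma$ and the empty word occur in $W_0$, so
\[
1-\lambda(W_0)\geq\frac1{2D_0^2N^4}.
\]

\heading{Amplification}
First take $1$-squares repeatedly. By~\eqref{eq:square}, as long as $\lambda\geq1/4$, each round multiplies $1-\lambda$ by at least $\frac{15}{16}(1+\lambda)\geq\frac{75}{64}$. Once $\lambda\leq1/4$, it stays so. Thus $\lambda\leq1/4$ after a number of rounds that is $O(\log(N|\Gamma|))$ and depends only on $N$ and $|\Gamma|$.

Next take $e$-squares for $e=1,2,4,\dots$ in turn. If $\lambda\leq2^{-1-e}$ before the round with parameter $e$, then after it
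\[
\lambda\leq2^{-4e}+2^{-2-2e}\leq2^{-1-2e}.
\]
We stop when this bound is at most $1/(3N)$. The parameters used in this second phase sum to $O(\log N)$. Let $W$ be the final list. Its construction does not depend on the action or on $X$.

Let $\mathbf u$ be the uniform probability vector on $X$. For $x,y\in X$,
\[
\Big|\Pr_{w\in W}[xw=y]-\frac1{|X|}\Big|=\big|\langle(\mathbf 1_x-\mathbf u)P_W,\ \mathbf 1_y-\mathbf u\rangle\big|\leq\lambda(W)\leq\frac1{3|X|}.
\]
So $W$ is $N$-balanced.

\heading{Size and space}
The parameters of all rounds sum to $O(\log(N|\Gamma|))$, so a position in $W$ takes $O(\log(N|\Gamma|))$ bits. If there are $r$ rounds in total, each word of $W$ is a concatenation of $2^r=(N|\Gamma|)^{O(1)}$ entries of $W_0$, and each of these is addressed by a string of $r$ bits.

To find the entry with a given address, go through the rounds from last to first. The current position encodes a vertex $i$ and a walk from $i$. Depending on the next bit of the address, replace the position by $i$ or by the last vertex of the walk. Only one position is kept at a time, and following a walk requires only modular arithmetic on numbers with $O(\log(N|\Gamma|))$ bits. Looping over all positions and addresses outputs $W$ in space $O(\log(N|\Gamma|))$.\qed

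\end{document}
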